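\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\D}{\mathbb D}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\IC}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\bw}{{\bar w}}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\area}{\,dA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=4pt}
\title{Integrable distortion in Klein coordinates:\\
a direct proof of the $p$-Weil--Petersson minimiser theorem}
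\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $1+1/\sqrt2<p<2$, Martin and Yao proved that a circle homeomorphism lies in the $p$-integrable Teichm\"uller space exactly when it has a finite-distortion extension of finite energy
\[
 \I_p(f)=\int_\D\frac{|\mu_f|^p}{1-|\mu_f|^2}\,dA_\eta ,
\]
and that this energy then has a unique minimiser, an asymptotically conformal quasiconformal diffeomorphism. We give a short proof which does not regularise the functional. The inverse energy is minimised over Sobolev maps with no orientation or monotonicity constraint. In the Klein model the two coordinates of a minimiser solve one linear elliptic equation, and injectivity follows by the Rad\'o--Kneser--Choquet argument.

The proof also shows that a monotone barrier of finite energy forces the boundary values to be $p$-integrable, and that the minimisers are continuous in $p$. Martin and Yao left both questions open.
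\end{abstract}

\tableofcontents

\section{Introduction}
Let $\D$ be the unit disk, $\Sone$ its boundary, and
\[
 \eta(z)=(1-|z|^2)^{-2},\qquad dA_\eta=\eta\area .
\]
For $1<p<2$, Martin and Yao \cite{MY2} consider the problem of minimising
\[
 \I_p(f)=\int_\D\frac{|\mu_f|^p}{1-|\mu_f|^2}\,dA_\eta,\qquad \mu_f=f_{\bar z}/f_z,
\]
among homeomorphisms of finite distortion with given boundary values. If $f$ is a diffeomorphism with inverse $h$, then $\I_p(f)$ equals
\[
 \E_p(h)=\int_\D\eta(h)\,W(h_w,h_\bw)\area,\qquad
 W(a,b)=|a|^{2-p}|b|^p\quad(|b|\leq|a|).
\]
They pose the inverse problem in the class $\M_\beta$ of continuous monotone surjections $h:\overline\D\to\overline\D$ with $h|_{\Sone}=\beta$, $h(\D)\subset\D$, $h\in W^{1,2}(\D)$, $J_h\geq0$ and $\E_p(h)<\infty$. Their central result, \cite[Theorem B]{MY2}, solves both problems when $p$ exceeds $\pc=1+1/\sqrt2$. The purpose of this paper is to give a simpler proof of that theorem.

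We drop every topological constraint. Define $W$ on the remaining matrices by
\[
 W(a,b)=\tfrac{2-p}2|a|^2+\tfrac p2|b|^2\qquad(|b|\geq|a|),
\]
and put
\[
 \A_\beta=\{u\in W^{1,2}(\D,\IC):\ u\text{ has trace }\beta,\ \ |u|<1\text{ a.e.},\ \ \E_p(u)<\infty\}\supset\M_\beta .
\]

\subsection{Main result}
A circle homeomorphism belongs to $T^p$ if it has a quasiconformal extension with $\mu\in L^p(dA_\eta)$. For $p>1$, Wei and Matsuzaki \cite[Theorem 5.5]{WM} identify $T^p$ with the class $\mathfrak B_p$ of absolutely continuous quasisymmetric $f_0$ with $\log|f_0'|\in B^{1/p}_{p,p}(\Sone)$. As in \cite{MY2}, this identification only supplies a second description of the class.

\begin{mainthm}[The minimiser for $\pc<p<2$]\label{main}
Let $\pc<p<2$, let $f_0$ be an orientation-preserving homeomorphism of $\Sone$, and put $\beta=f_0^{-1}$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
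\item $f_0\in T^p=\mathfrak B_p$.
\item $\I_p$ is finite on some homeomorphic extension of $f_0$ of finite distortion.
\item $\I_p$ is finite on some quasiconformal extension of $f_0$.
\item Among the homeomorphic extensions of $f_0$ of finite distortion, $\I_p$ attains a finite minimum at a quasiconformal diffeomorphism $f_p$.
\item $\A_\beta$ is not empty.
\end{enumerate}
Under these conditions, with $h_p=f_p^{-1}$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_p$ is the only minimiser in \textup{(d)}, and $h_p$ is the only minimiser of $\E_p$ in $\A_\beta$ and in $\M_\beta$. Hence the monotone, finite-distortion and quasiconformal infima coincide.
\item $f_p$ and $h_p$ are asymptotically conformal, belong to $C^{2,\epsilon}_{\loc}$ with $\epsilon=(2-p)/(p-1)\in(0,1)$, and are real analytic where their Beltrami coefficients do not vanish.
\item The Hopf differential
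\[
 \Phi_p=\tfrac12\eta(h_p)\bigl[p+(2-p)r^2\bigr]r^{p-2}(h_p)_w\overline{(h_p)_\bw},\qquad r=|\mu_{h_p}|,
\]
is holomorphic. With $q=p/(p-1)$ and $C$ depending only on $p$ and the maximal dilatation of $f_p$,
\[
 C^{-1}\I_p(f_p)\leq\int_\D|\Phi_p|^q\eta^{1-q}\area\leq C\,\I_p(f_p).
\]
\item If $f_0\in T^1$, then $f_p$, $h_p$ and $\Phi_p$ are continuous in $p\in(\pc,2)$. The maps vary continuously in $C(\overline\D)\cap C^1_{\loc}(\D)$, and the differentials locally uniformly.
\end{enumerate}
\end{mainthm}

This contains all of \cite[Theorem B]{MY2} and adds three things. Condition (e) answers the question, raised there, of whether $\M_\beta\neq\emptyset$ implies $f_0\in T^p$. Part (iv) is proved there only from the right and at continuity points of the minimum energy. Part (ii) is stated there for H\"older exponents less than $\epsilon$. We make no claim about $p\leq\pc$ or $p>2$.

The proof in \cite{MY2} inserts a pole in the density, truncates the pole by polynomials, selects parameters twice, and passes to the limit with a Bernstein-type gradient estimate on Hopf patches. It then extends the Reich--Strebel inequality to monotone maps. It also relies on the NoHairs theorem and the boundary capacity theorem of \cite{MY1}. None of these steps is needed here, and no result of \cite{MY1,MY2} is assumed.

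Our argument has three stages. First, the direct method gives a continuous minimiser $h$ in $\A_\beta$. Second, the stress of $h$ factors as $Dh\,\sigma$ with $\sigma$ symmetric and uniformly elliptic. The Euler--Lagrange system therefore reads
\[
 \dv(\gamma\nabla U)=0,\qquad U=\frac{2h}{1+|h|^2},
\]
with the same conductivity $\gamma$ for both components of $U$. Linear theory makes $h$ a homeomorphism and, after a difference-quotient estimate and a winding-number count, a diffeomorphism. Third, M\"obius invariance gives quasiconformality. Since \emph{every} minimiser is then a quasiconformal diffeomorphism, the classical Reich--Strebel inequality is enough for uniqueness.

\subsection{Earlier work}
Several ingredients are due to Martin and Yao and are reproved below in the form we need. These are the convexification in Lemma~\ref{density}(i) and its use for lower semicontinuity \cite[Sections 3--4]{MY2}, the inversion of the Hopf relation at a conformal point \cite[Section 5]{MY2}, and the renormalisation and comparison arguments of Section~\ref{global} \cite[Sections 7 and 9]{MY2}. The system \eqref{CR} is a first-order form of their scalar curvature equation. What is new is the unconstrained problem, its reduction to a linear equation, and the resulting route to a positive Jacobian.

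The injectivity argument is Kneser's, in the form developed by Alessandrini and Nesi for $\sigma$-harmonic mappings \cite{AN1,AN2}. Conservation laws from Killing fields are familiar for harmonic maps \cite{Helein}, and the use of a bounded primitive of the area form follows Gromov \cite{Gromov}. The harmonic case $p=2$ is treated in \cite{DMM,MY1}. For a Rad\'o--Kneser--Choquet theorem for another nonlinear system see \cite{AJK}, and for stationary points of conformally invariant polyconvex energies see \cite{GT}.

\section{Preliminaries}
\subsection{Conventions}
We identify the linear map $z\mapsto az+b\bar z$ with $A=(a,b)\in\IC^2$ and write
\[
 \langle A,A'\rangle=\re(\bar aa'+\bar bb')=\tfrac12\operatorname{tr}(A^TA'),\qquad
 |A|^2=|a|^2+|b|^2,\qquad \det A=|a|^2-|b|^2 .
\]
Also $\mu=b/a$, $r=|\mu|$ and $K=(1+r)/(1-r)$. The distance of the metric $\eta|dz|^2$ is $d$. Homeomorphisms preserve orientation, and extensions are continuous on $\overline\D$. A map $f\in W^{1,1}_{\loc}$ has finite distortion if $0\leq J_f\in L^1_{\loc}$ and $Df=0$ almost everywhere on $\{J_f=0\}$; there we set $\mu_f=0$.

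Throughout, $\pc<p<2$ and
\[
 c=\frac{p-1}2,\qquad \ell=2(p-1)^2-1>0,\qquad F(r)=\tfrac12r^{p-1}\bigl[p+(2-p)r^2\bigr].
\]
On $[0,1]$ the function $F$ is increasing and $\frac p2r^{p-1}\leq F(r)\leq r^{p-1}$. The inequality of the means gives $F(r)\geq r$. Since $W\geq\frac12|b|^2$,
\[
 \E_2(u):=\int_\D\eta(u)|u_\bw|^2\area\leq2\E_p(u).
\]
Both energies are unchanged when $u$ is composed on either side with a disk automorphism.

\subsection{Classical results}
\begin{proposition}[Linear Beltrami equations]\label{linear}
Let $\Omega$ be a bounded domain, $\psi\in W^{1,2}_{\loc}(\Omega)$ and $k<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|\psi_\bw|\leq k|\psi_w|+C|\psi|$, then $\psi=e^\tau(\phi\circ\chi)$, where $\tau$ is H\"older continuous on $\overline\Omega$, $\chi$ is a quasiconformal homeomorphism of $\IC$ and $\phi$ is holomorphic on $\chi(\Omega)$. If $C=0$ one may take $\tau=0$ \textup{\cite{BN}}.
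\item Suppose $\psi_\bw=c_1\psi_w+c_2\overline{\psi_w}+c_3$ with $c_i\in C^\alpha$, $0<\alpha<1$, and $|c_1|+|c_2|\leq k$. Then $\psi\in C^{1,\alpha}_{\loc}$ \textup{\cite[Chapter 15]{AIM}}. If $c_3=0$ and $\psi$ is injective, then $J_\psi>0$ everywhere \textup{\cite[Theorem 1.1]{ACFJK}}.
\end{enumerate}
\end{proposition}

We use two theorems of Morrey \cite{Morrey}. The first is the Dirichlet growth theorem: a bound $\int_{B(w,\rho)}|\nabla v|^2\leq C\rho^{2\alpha}$ on all small disks makes $v$ locally $\alpha$-H\"older. The second says that a $C^{1,\alpha}$ extremal of an integrand $L(h,Dh)$ is real analytic wherever $L$ is real analytic with positive definite Hessian in the gradient variable.

We also use the inequality of Reich and Strebel \cite{RS1,RS2}. If $\xi$ is a quasiconformal self-map of $\D$ with identity boundary values, $\nu=\mu_\xi$, and $\phi\in L^1(\D)$ is holomorphic, then
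\begin{equation}\label{RS}
 \int_\D\frac{|\phi||\nu|^2-\re(\phi\nu)}{1-|\nu|^2}\area\geq0 .
\end{equation}

\begin{lemma}[Inverses of competitors]\label{inverse}
If $g$ is a homeomorphic extension of $f_0$ of finite distortion with $\I_p(g)<\infty$, then $u=g^{-1}$ belongs to $\A_\beta$ and $\E_p(u)\leq\I_p(g)$.
\end{lemma}
\begin{proof}
We have $K_g\leq2+4|\mu_g|^p/(1-|\mu_g|^2)\in L^1(\D)$. By Hencl and Koskela \cite[Theorem 1.3]{HK}, the inverse of a planar homeomorphism of finite distortion with integrable $K$ lies in $W^{1,2}_{\loc}$ and has finite distortion. Planar Sobolev homeomorphisms are differentiable almost everywhere. So only the set where $u$ is differentiable and $J_u>0$ contributes to $\E_p(u)$. On this set $|\mu_g|\circ u=|\mu_u|$, and the area formula gives $\E_p(u)\leq\I_p(g)$ and $\int J_u\leq\pi$. Finally $|Du|^2=J_u+2|u_\bw|^2$ is integrable.
\end{proof}

\begin{lemma}[Courant--Lebesgue]\label{CL}
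Fix $R<1$ and $M$. The homeomorphisms $g$ of $\overline\D$ with $|g(0)|\leq R$ and $\int_\D|Dg|^2\leq M$ are equicontinuous on $\overline\D$.
\end{lemma}
\begin{proof}
Let $w\in\overline\D$ and let $\delta$ be small. For some $\rho\in(\delta,\sqrt\delta)$ the image of $\D\cap\partial B(w,\rho)$ has length $O(|\log\delta|^{-1/2})$. It is either a Jordan curve enclosing $g(B(w,\rho))$ or a crosscut separating $g(\D\cap B(w,\rho))$ from $g(0)$. In both cases the latter image has diameter $O(|\log\delta|^{-1/2})$.
\end{proof}

\section{Convexity and existence in the unconstrained class}
\subsection{The convexified density}
Put $G=W+c\det$. Thus $G(a,b)=g(|a|,|b|)$, where
\[
 g(x,y)=x^{2-p}y^p+c(x^2-y^2)\quad(y\leq x),\qquad
 g(x,y)=\tfrac12(x^2+y^2)\quad(y\geq x).
\]
The gradient of $G$ is $S=(S_1,S_2)=(\kappa_1a,\kappa_2b)$, with
\[
 \kappa_1=(2-p)r^p+p-1,\qquad \kappa_2=pr^{p-2}-(p-1)\qquad(r\leq1),
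\]
and $\kappa_1=\kappa_2=1$ for $r\geq1$. At $b=0$ we read $\kappa_2b=0$. So $S$ is continuous, $G$ is $C^1$, and $c|A|^2\leq G(A)\leq\frac12|A|^2$.

\begin{lemma}[Convexity and factorisation of the stress]\label{density}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G-\frac\ell2|\cdot|^2$ is convex. Hence $\langle S(A)-S(A'),A-A'\rangle\geq\ell|A-A'|^2$.
\item $S_1$ is Lipschitz on $\IC^2$.
\item $S(A)=A\,\sigma(A)$ with $\sigma(A)$ symmetric and $\ell I\leq\sigma(A)\leq CI$. On $\{A\neq0,\ \det A\geq0\}$ the matrix $\sigma$ is a H\"older continuous function of $\mu\in\overline\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $0<r=y/x<1$,
\[
 g_{xx}=(p-1)\bigl(1-(2-p)r^p\bigr),\qquad g_{yy}=(p-1)(pr^{p-2}-1),\qquad g_{xy}=p(2-p)r^{p-1}.
\]
The first two are at least $(p-1)^2$, and $0\leq g_{xy}\leq1-(p-1)^2$. Hence $D^2g\geq\ell I$, as is also true for $y>x$. Since $g$ is $C^1$, the function $g-\frac\ell2(x^2+y^2)$ is convex on the quadrant. It is nondecreasing in each variable because $\kappa_1,\kappa_2\geq p-1\geq\ell$. Composition with $|a|$ and $|b|$ therefore preserves convexity.

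(ii) $S_1$ is continuous. It equals $a$ for $r\geq1$, and equals $(2-p)|b|^p|a|^{-p}a+(p-1)a$, which has bounded derivatives, for $r\leq1$.

(iii) Take $\sigma=I$ if $A=0$ or $\det A<0$. Otherwise put
\[
 \sigma_\pm=\frac{\kappa_1\pm r\kappa_2}{1\pm r},\qquad
 \sigma z=\frac{\sigma_++\sigma_-}2\,z+\frac{\sigma_+-\sigma_-}2\,\frac\mu r\,\bar z .
\]
This map is symmetric with eigenvalues $\sigma_\pm$, and multiplying out gives $A\sigma=(\kappa_1a,\kappa_2b)$. Clearly $\sigma_+\geq p-1$. The numerator of $\sigma_-$ is $(g_x-g_y)(1,r)$. It vanishes at $r=1$ and has derivative $g_{xy}-g_{yy}\leq-\ell$. So $\sigma_-\geq\ell$, and $\sigma_-$ extends smoothly to $r=1$; we use this extension there. Both $\sigma_\pm$ are H\"older on $[0,1]$ and they agree at $r=0$, so $\sigma$ is H\"older in $\mu$.
\end{proof}

\subsection{The direct method}
The hyperbolic area form is $d\omega$, where $\omega=\frac12\sqrt\eta\,\im(\bar z\,dz)$ has hyperbolic length at most $\frac12$.

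\begin{lemma}[The local hyperbolic energy]\label{local}
Let $u\in W^{1,2}(\D)$ satisfy $|u|<1$ almost everywhere and $\E_2(u)<\infty$. Then $d(0,u)\in W^{1,2}_{\loc}$, and for real $\phi\in C_c^\infty(\D)$,
\begin{align}
 \int\phi\,\eta(u)J_u\area&=-\int d\phi\wedge u^*\omega,\label{null}\\
 \int\phi^2\eta(u)|Du|^2\area&\leq4\E_2(u)+2\int|\nabla\phi|^2\area.\label{cacc}
\end{align}
\end{lemma}
\begin{proof}
First replace $u$ by $tu$ with $0<t<1$, which does not increase $\E_2$. Then \eqref{null} follows by mollification. Apply it with $\phi^2$ and use $|Du|^2=J_u+2|u_\bw|^2$ to obtain
\[
 \int\phi^2\eta(u)|Du|^2\leq2\E_2(u)+\sqrt2\int|\phi||\nabla\phi|\sqrt{\eta(u)}\,|Du| .
\]
Young's inequality gives \eqref{cacc}. As $t\uparrow1$, monotone convergence gives \eqref{cacc} for $u$, and then dominated convergence gives \eqref{null}.

By the theorems of Poincar\'e and Rellich, we have the following alternative.
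\begin{quote}
$(*)$ A sequence of nonnegative functions on $\D$ with gradients bounded in $L^2_{\loc}$ has a subsequence which is bounded in $W^{1,2}_{\loc}$ or tends to $\infty$ almost everywhere.
\end{quote}
The functions $d(0,tu)$ increase to a limit which is finite almost everywhere, so the first case holds for them.
\end{proof}

\begin{proposition}[Compactness and attainment]\label{compact}
Let $u_j\in W^{1,2}(\D)$ have trace $\beta$, with $|u_j|<1$ almost everywhere and $\E_2(u_j)$ bounded. A subsequence converges almost everywhere and weakly in $W^{1,2}$ to a map $u$ with trace $\beta$, such that $|u|<1$ almost everywhere and $\E_p(u)\leq\liminf\E_p(u_j)$. In particular $\E_p$ has a minimiser in $\A_\beta$ if this class is not empty.
\end{proposition}
\begin{proof}
The integral of the Jacobian depends only on the trace. The Poisson extension of $\beta$ lies in $W^{1,2}$ and is a diffeomorphism of $\D$, so this integral is $\pi$. Hence
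\begin{equation}\label{dirichlet}
 \int_\D|Du_j|^2\area\leq\pi+2\E_2(u_j),
\end{equation}
and a subsequence converges weakly and almost everywhere to a map $u$ with trace $\beta$. Apply $(*)$ to $d(0,u_j)$, using \eqref{cacc}. In the second case $|u|=1$ almost everywhere, so $J_u=0$, contradicting $\int J_u=\pi$. Thus the first case holds, and $|u|<1$ almost everywhere.

By \eqref{cacc} and Egorov's theorem, $\sqrt{\eta(u_j)}Du_j\rightharpoonup\sqrt{\eta(u)}Du$ in $L^2_{\loc}$. Fix $\phi\in C_c^\infty(\D)$ with $0\leq\phi\leq1$. Since $G$ is convex and $\eta\,G(A)=G(\sqrt\eta A)$, the integral $\int\phi\,\eta(u_j)G(Du_j)$ is lower semicontinuous along the sequence. Also $\E_2(u)<\infty$ by weak convergence, and $u_j^*\omega\rightharpoonup u^*\omega$ in $L^2_{\loc}$. So $\int\phi\,\eta(u_j)J_{u_j}\to\int\phi\,\eta(u)J_u$ by \eqref{null}. Subtract $c$ times this limit and let $\phi\uparrow1$.
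\end{proof}

\subsection{Continuity and the variational equations}
Call $h\in C(\overline\D)\cap W^{1,2}_{\loc}(\D)$ \emph{stationary} if $h(\D)\subset\D$, $h|_{\Sone}$ is a homeomorphism of $\Sone$, and the following two conditions hold. First,
\begin{equation}\label{EL}
 \int_\D\Bigl\{\eta(h)\langle S(Dh),D\varphi\rangle+G(Dh)\,(\nabla\eta)(h)\cdot\varphi\Bigr\}\area=0
\end{equation}
for every continuous, compactly supported $\varphi\in W^{1,2}(\D,\IC)$. Second, the function
\[
 \Phi=\tfrac12\eta(h)(\kappa_1+\kappa_2)\,h_w\overline{h_\bw}
\]
is holomorphic. These are the outer and inner variational equations of $\int\eta(h)G(Dh)$, so stationarity is preserved by composition with disk automorphisms. Where $J_h\geq0$, the function $\Phi$ is the differential of Theorem~\ref{main}, and
\begin{equation}\label{hopf}
 \Phi=\eta(h)|h_w|^2F(r)\,\frac{\overline{\mu_h}}{r},\qquad
 |h_\bw|^2\leq|\Phi|\leq\eta(h)|h_w|^2 .
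\end{equation}

\begin{proposition}[Minimisers are stationary]\label{stationary}
Every minimiser $h$ of $\E_p$ in $\A_\beta$ is stationary. There are $\alpha,C>0$, depending only on an upper bound for $\E_p(h)$, such that
\begin{equation}\label{holder}
 d\bigl(h(w),h(w')\bigr)\leq C\Bigl(\frac{|w-w'|}{1-|w|}\Bigr)^\alpha
 \qquad\text{for }|w-w'|\leq\frac{1-|w|}8 .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{null}, a change of $h$ on a compact set does not alter the local integral of $\eta(h)J_h$. So $h$ minimises $\int\eta(h)G(Dh)$ under such changes.

\emph{Interior continuity.} Fix $w$ and put $I(\rho)=\int_{B(w,\rho)}\eta(h)|Dh|^2$. By \eqref{cacc}, $I((1-|w|)/2)\leq C$. For almost every $\rho<1-|w|$, the curve $\Gamma(\theta)=h(w+\rho e^{i\theta})$ lies in $\D$ and is absolutely continuous, with $\int|\Gamma'|_\eta^2\,d\theta\leq2\rho I'(\rho)$. Let $u(w+s\rho e^{i\theta})$ be the point at fraction $s$ along the geodesic from $\Gamma(0)$ to $\Gamma(\theta)$. Then $|u_s|_\eta$ is at most the hyperbolic length of $\Gamma$, and $|u_\theta|_\eta\leq s|\Gamma'|_\eta$ because the curvature is negative. Comparing $h$ with $u$ on $B(w,\rho)$ gives $I(\rho)\leq C\rho I'(\rho)$ with an absolute constant. Hence $I(\rho)\leq C(\rho/(1-|w|))^{2\alpha}$ for $\rho\leq(1-|w|)/2$. The Dirichlet growth theorem, applied to the functions $d(z,h)$, gives a continuous representative $h:\D\to\D$ satisfying \eqref{holder}.

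\emph{Boundary continuity.} Let $h_0$ be the Poisson extension of $\beta$. Since $h-h_0\in W^{1,2}_0$, Hardy's inequality gives $\int|h-h_0|^2(1-|w|)^{-2}\area<\infty$. Suppose $|h-h_0|\geq\delta>0$ at points $w_j\to\Sone$. By \eqref{holder}, $|h-h_0|\geq\delta/2$ on disks $B(w_j,\delta'(1-|w_j|))$ with $\delta'>0$ fixed. Each disk contributes a fixed amount to the Hardy integral, which is impossible. So $h$ extends continuously by $\beta$.

\emph{The equations.} The variation $h+t\varphi$ gives \eqref{EL}. For $\varphi\in C_c^\infty(\D,\IC)$, the variation $h\circ(\mathrm{id}+t\varphi)^{-1}$ gives, after a change of variables,
\[
 0=\int\eta(h)\bigl\{G(Dh)\dv\varphi-\langle S(Dh),Dh\,D\varphi\rangle\bigr\}\area=-2\re\int\Phi\,\varphi_\bw\area .
\]
Here we used $2G=\kappa_1|a|^2+\kappa_2|b|^2$. Differentiation under the integral is justified by $|S(A)|\leq C|A|$. Weyl's lemma makes $\Phi$ holomorphic.
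\end{proof}

\section{The linear equation in Klein coordinates}
Let $h$ be stationary with boundary values $\beta$. Put
\[
 U=\frac{2h}{1+|h|^2},\qquad u_e=\re(\bar eU)\quad(e\in\IC),\qquad
 \gamma=\Bigl(\frac{1+|h|^2}{1-|h|^2}\Bigr)^2\sigma(Dh).
\]
Thus $U$ is $h$ viewed in the Klein model, and $U=\beta$ on $\Sone$. The matrix $\gamma$ is symmetric, measurable and locally uniformly elliptic.

\begin{lemma}[The conservation law]\label{klein}
For every $e$, $\dv(\gamma\nabla u_e)=0$ weakly in $\D$.
\end{lemma}
\begin{proof}
The Killing field $Y(z)=e-\bar ez^2$ satisfies $2\eta\re Y'+\nabla\eta\cdot Y=0$. Test \eqref{EL} with $\varphi=\phi\,Y(h)$, where $\phi\in C_c^\infty(\D)$ is real, so that
\[
 D\varphi=\phi\,Y'(h)Dh+Y(h)\otimes\nabla\phi .
\]
Since $G(\lambda A)=|\lambda|^2G(A)$ for complex $\lambda$, we have $\langle S(A),\lambda A\rangle=2(\re\lambda)G(A)$. The terms without a derivative of $\phi$ therefore cancel. By Lemma~\ref{density}(iii), what remains is
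\[
 \int\eta(h)\,\sigma(Dh)\,Dh^TY(h)\cdot\nabla\phi\area=0 .
\]
Finally $dU=2(dh-h^2d\bar h)/(1+|h|^2)^2$, which gives $\nabla u_e=2Dh^TY(h)/(1+|h|^2)^2$.
\end{proof}

Let $v_e$ be the stream function: $\nabla v_e$ is $\gamma\nabla u_e$ rotated through $\pi/2$. We normalise it by $v_e(0)=0$, so that it is real-linear in $e$. The map $Z_e=u_e+iv_e$ has Jacobian $\gamma\nabla u_e\cdot\nabla u_e$ and satisfies
\begin{equation}\label{stream}
 (Z_e)_\bw=c_1(Z_e)_w+c_2\overline{(Z_e)_w},
\end{equation}
where $c_1,c_2$ are smooth functions of $\gamma$ with $|c_1|+|c_2|<1$; see \cite[Section 2]{AN2}.

\begin{proposition}[Injectivity]\label{injective}
Each $Z_e$ with $|e|=1$ is injective, and $h$ is a homeomorphism of $\overline\D$. In particular $J_h\geq0$ almost everywhere.
\end{proposition}
\begin{proof}
Write $u=u_e$. This function is continuous on $\overline\D$, equals $\re(\bar e\beta)$ on $\Sone$, and has $|u|<1$ in $\D$. By Proposition~\ref{linear}(i), near any $w_0\in\D$ we can write $Z_e=Z_e(w_0)+\chi^m$, with $\chi$ a local homeomorphism vanishing at $w_0$. In particular $u$ has no local extremum in $\D$.

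For $|t|<1$ let $\Omega_\pm=\{w\in\D:\pm(u-t)>0\}$. On the closure of a component of $\Omega_+$, the maximum of $u$ must be attained on the arc $\Sone\cap\{u>t\}$. The points of $\D$ adjacent to this arc lie in a single component. Hence $\Omega_+$ is connected, and so is $\Omega_-$.

Suppose $m\geq2$ at $w_0$, and take $t=u(w_0)$. Around $w_0$ there are $2m$ sectors lying alternately in $\Omega_+$ and $\Omega_-$. Join two positive sectors within $\Omega_+$ and close the path at $w_0$. The resulting Jordan curve separates two negative sectors, a contradiction. Thus $Z_e$ is a local homeomorphism.

Each component of $\D\cap\{u=t\}$ is now a properly embedded line, since closed curves are excluded by the maximum principle. Such a line divides $\D$ into two sides, with $\Omega_+$ in one and $\Omega_-$ in the other. Every point of the level set is a limit of points of both $\Omega_+$ and $\Omega_-$, so there is only one line. On it $v_e$ is locally injective, hence strictly monotone. This proves that $Z_e$ is injective.

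Suppose $h(w_1)=h(w_2)$ with $w_1,w_2\in\D$. The real-linear function $e\mapsto v_e(w_1)-v_e(w_2)$ vanishes at some unit $e$. For this $e$ we have $Z_e(w_1)=Z_e(w_2)$, so $w_1=w_2$. Since $h(\D)\subset\D$ and $\beta$ is an orientation-preserving homeomorphism, the remaining assertions follow.
\end{proof}

\section{Regularity of stationary maps}
\subsection{Continuity of the gradient}
The field $S$ is not Lipschitz at conformal matrices, but its first component is. The Jacobian of a potential controls the second component.

\begin{proposition}[The gradient estimate]\label{gradient}
Let $h$ be stationary and let $B'\Subset B\Subset\D$ be disks. Suppose $|h|\leq R<1$ on $B$ and $\int_B|Dh|^2\leq M$. Then $h\in W^{2,2}(B')$ and $\|Dh\|_{C^\alpha(B')}\leq C$. The constants $\alpha,C>0$ depend only on $B,B',R,M$, and locally uniformly on $p$.
\end{proposition}
\begin{proof}
We shrink $B$ finitely many times without changing notation. By \eqref{hopf}, the holomorphic function $\Phi$ is bounded in $L^1$, hence pointwise, and so $h_\bw$ is bounded. The Beurling transform, applied after a cutoff, bounds $Dh$ in $L^6$. Testing \eqref{EL} with $\varphi/\eta(h)$ gives
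\[
 (S_1)_\bw+(S_2)_w=\mathbf f,\qquad|\mathbf f|\leq C|Dh|^2\in L^3,
\]
where $S_i=S_i(Dh)$. Use the Cauchy transform to find $\mathbf g\in W^{1,3}$ with $\mathbf g_\bw=\mathbf f$. There is then a potential $\mathbf k\in W^{1,2}$ with $\mathbf k_w=S_1-\mathbf g$ and $\mathbf k_\bw=-S_2$.

Let $u,v,y$ be difference quotients of $h,\mathbf k,\mathbf g$ with a common small step. Parts (i) and (ii) of Lemma~\ref{density} give
\[
 \ell|Du|^2\leq N+|y||Du|,\qquad|v_w|\leq C|Du|+|y|,
\]
where
\[
 N=\re(\overline{v_w}u_w-\overline{v_\bw}u_\bw)=\tfrac12(J_{u+v}-J_u-J_v).
\]
Since $|Dv|^2=2|v_w|^2-J_v$, the map $V=(u,v)$ satisfies
\[
 |DV|^2\leq C_1N-J_v+C|y|^2
\]
for a constant $C_1$. The expression $C_1N-J_v$ is a linear combination of Jacobians. Multiply by the square of a cutoff and integrate these Jacobians by parts. For every constant $V_0$ we obtain
\[
 \int_{B_\rho}|DV|^2\leq\frac C{\rho^2}\int_{B_{2\rho}\setminus B_\rho}|V-V_0|^2+C\int_{B_{2\rho}}|y|^2 .
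\]
The last term is at most $C\rho^{2/3}$. Taking $V_0=0$ bounds $DV$ in $L^2$ independently of the step, so $h\in W^{2,2}$.

Now take $V_0$ to be the mean over the annulus and put $I(\rho)=\int_{B_\rho}|DV|^2$. Poincar\'e's inequality gives $I(\rho)\leq C(I(2\rho)-I(\rho))+C\rho^{2/3}$, that is,
\[
 I(\rho)\leq\frac C{C+1}I(2\rho)+\rho^{2/3}.
\]
This is Widman's hole-filling inequality \cite{Widman}, and iteration gives $I(\rho)\leq C\rho^{2\alpha}$. By the Dirichlet growth theorem, the difference quotients of $h$ are uniformly bounded in $C^\alpha$.
\end{proof}

\subsection{The Jacobian}
\begin{proposition}[Stationary maps are diffeomorphisms]\label{jacobian}
If $h$ is stationary, then $J_h>0$ throughout $\D$, and $h$ is real analytic where $\mu_h\neq0$.
\end{proposition}
\begin{proof}
\emph{Points where $Dh\neq0$.} Near such a point $\mu_h$ is H\"older continuous, and hence so is $\gamma$, by Lemma~\ref{density}(iii). Apply Proposition~\ref{linear}(ii) to the injective solution $Z_e$ of \eqref{stream}. It shows that $\nabla u_e\neq0$ for every unit $e$. So $DU$ is invertible and $J_h>0$. Where $0<r<1$, the density $G$ is real analytic with positive definite Hessian, and Morrey's theorem gives analyticity of $h$.

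\emph{Points where $Dh=0$.} If $\Phi\equiv0$, then $h$ is a disk automorphism by \eqref{hopf}, and there are no such points. Otherwise suppose $Dh(w_0)=0$. Then $w_0$ is a zero of $\Phi$, of some order $m\geq1$. On a punctured disk about $w_0$ we have $\Phi\neq0$, so $0<r<1$ and $h$ is smooth. There we consider
\[
 \psi=\frac{\Phi}{\eta(h)\,h_w^2},\qquad|\psi|=F(r)<1 .
\]
We claim that, for constants $k<1$ and $C$,
\begin{equation}\label{psi}
 |\psi_\bw|\leq k|\psi_w|+C|h_w||\psi| .
\end{equation}

This inequality is conformally invariant, so we may check it in a local coordinate $\zeta=x+iy$ with $d\zeta^2=\Phi\,dw^2$. Put $s=\frac12\log F(r)$ and $\lambda=\frac12\log\eta(h)$. By \eqref{hopf}, for a real function $\theta$,
\[
 h_\zeta=e^{-\lambda-s+i\theta},\qquad h_x=(1+r)h_\zeta,\qquad h_y=i(1-r)h_\zeta,\qquad\psi=e^{2(s-i\theta)} .
\]
The real and imaginary parts of $h_{xy}=h_{yx}$ are
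\[
 (1-r)\theta_x=(1+r)(s_y+\lambda_y)-r_y,\qquad
 (1+r)\theta_y=-(1-r)(s_x+\lambda_x)-r_x .
\]
Here $\nabla r=(2F/F')\nabla s$. Also $|\lambda_x|\leq C|h_\zeta|$ and $|\lambda_y|\leq C|h_y|=C(1-r)|h_\zeta|$. Hence
\begin{equation}\label{CR}
 \theta_x=a_2s_y+O(|h_\zeta|),\qquad\theta_y=-a_1s_x+O(|h_\zeta|),
\end{equation}
where
\[
 a_1=\frac{1-r+2F/F'}{1+r}=\frac{H(-r)}{D(r)},\qquad
 a_2=\frac{1+r-2F/F'}{1-r}=\frac{H(r)}{D(r)},
\]
\[
 H(r)=p(p-1)-2p(2-p)r-(p-1)(2-p)r^2,\qquad D(r)=p(p-1)+(2-p)(p+1)r^2 .
\]
The polynomial $H$ decreases on $[-1,1]$ to $H(1)=2\ell>0$. So $a_1,a_2$ lie between positive constants. For $\Lambda=s-i\theta$, the system \eqref{CR} gives
\[
 2\Lambda_{\bar\zeta}=(1-a_1)s_x+i(1-a_2)s_y+O(|h_\zeta|),\qquad
 2\Lambda_\zeta=(1+a_1)s_x-i(1+a_2)s_y+O(|h_\zeta|).
\]
This proves \eqref{psi} with $k=\max_{i,r}|1-a_i|/(1+a_i)$.

Since $h_w$ is bounded near $w_0$, Proposition~\ref{linear}(i) represents $\psi$ as $e^\tau(\phi\circ\chi)$ on the punctured disk. The holomorphic function $\phi$ is bounded, so its singularity is removable. Thus $\psi$ extends H\"older continuously across $w_0$.

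For small $\rho$, the curve $t\mapsto h(w_0+\rho e^{it})$ is a smooth, positively oriented Jordan curve with nonzero tangent $i\rho e^{it}h_w(1-\mu_he^{-2it})$. By the theorem of turning tangents this vector winds once around the origin. As $|\mu_h|<1$, the winding number of $h_w$ is zero. So $\psi$ has winding number $m\geq1$ on all small circles, which forces $\psi(w_0)=0$.

It follows that $r=F^{-1}(|\psi|)$ extends to a H\"older function vanishing at $w_0$. The gradient of $\overline\Phi/|\Phi|$ is $O(|w-w_0|^{-1})$, so $\mu_h=r\overline\Phi/|\Phi|$ also extends to a H\"older function vanishing at $w_0$. Proposition~\ref{linear}(ii), applied to $h$ itself, now gives $J_h(w_0)>0$. This contradicts $Dh(w_0)=0$.
\end{proof}

\subsection{The conformal set}
\begin{proposition}[Second derivatives]\label{second}
A stationary map belongs to $C^{2,\epsilon}_{\loc}(\D)$, where $\epsilon=(2-p)/(p-1)$.
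\end{proposition}
\begin{proof}
We need only work near a point $w_0$ where $\mu_h=0$. Put $a=h_w$, which is nonzero by Proposition~\ref{jacobian}. Inverting \eqref{hopf} gives
\begin{equation}\label{inverted}
 h_\bw=a\,\Theta\Bigl(\frac{\Phi}{\eta(h)|a|^2}\Bigr),\qquad
 \Theta(X)=F^{-1}(|X|)\frac{\overline X}{|X|}.
\end{equation}
The function $F(r)^{2/(p-1)}$ is analytic in $r^2$, with nonzero derivative at zero. Hence $\Theta(X)=\overline X|X|^\epsilon Q(|X|^{2+2\epsilon})$ with $Q$ analytic near zero. Thus $\Theta\in C^{1,\epsilon}$, and $\Theta$ and $D\Theta$ vanish at zero.

Since $h\in W^{2,2}_{\loc}$, we may differentiate \eqref{inverted} with respect to $w$. This gives
\[
 a_\bw=c_1a_w+c_2\overline{a_\bw}+c_3,
\]
where the $c_i$ are $C^\epsilon$ functions of $(w,h,Dh)$ and $c_1,c_2$ vanish at $w_0$. Solving for $a_\bw$ near $w_0$ yields an equation as in Proposition~\ref{linear}(ii), with H\"older coefficients. So $a\in C^1$, and $h\in C^2$ by \eqref{inverted}. The coefficients are then $C^\epsilon$. A second application gives $a\in C^{1,\epsilon}$, and \eqref{inverted} gives $h_\bw\in C^{1,\epsilon}$.
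\end{proof}

\section{Global estimates and uniqueness}\label{global}
\subsection{Quasiconformality and the Hopf norm}
\begin{proposition}[Stationary maps of finite energy]\label{qc}
Let $h$ be stationary with $\E_p(h)<\infty$. Then $\mu_h(w)\to0$ as $|w|\to1$, and $h$ is quasiconformal. With $C$ depending only on $p$ and the maximal dilatation of $h$,
\begin{gather}
 C^{-1}\eta\leq\eta(h)J_h\leq\eta(h)|h_w|^2\leq C\eta,\label{bilip}\\
 C^{-1}\E_p(h)\leq\int_\D|\Phi|^q\eta^{1-q}\area\leq C\E_p(h).\label{norm}
\end{gather}
\end{proposition}
\begin{proof}
For $w\in\D$ choose disk automorphisms $T_w,T'_w$ with $T_w(0)=w$ and $T'_w(h(w))=0$. The map $g^w=T'_w\circ h\circ T_w$ is a stationary diffeomorphism fixing $0$, with the same energy as $h$.

Let $w_j\to\Sone$ and $g_j=g^{w_j}$. These maps satisfy \eqref{dirichlet}, since they are diffeomorphisms of $\D$. By Lemma~\ref{CL}, a subsequence converges uniformly on $\overline\D$ to a map $g$. By Proposition~\ref{gradient}, the convergence is $C^1$ near $0$. For each disk $B\Subset\D$,
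\[
 \int_B|(g_j)_\bw|^2\area\leq\int_{T_{w_j}(B)}\eta(h)W(Dh)\area\longrightarrow0,
\]
because $T_{w_j}(B)$ eventually avoids every compact subset of $\D$. So $g$ is holomorphic. It maps $\Sone$ to itself with degree one and fixes $0$, so it is a rotation. Hence $|\mu_h(w_j)|=|\mu_{g_j}(0)|\to0$. As $|\mu_h|$ is continuous and less than $1$ in $\D$, the map $h$ is quasiconformal.

Now fix $K_0$ and consider all $K_0$-quasiconformal stationary maps $g$ with $g(0)=0$. They satisfy $\int|Dg|^2\leq\pi K_0$. Any sequence of them has a subsequence converging uniformly to a $K_0$-quasiconformal homeomorphism of $\overline\D$. By Proposition~\ref{gradient} the convergence is $C^1_{\loc}$, so the limit is stationary. By Proposition~\ref{jacobian}, its Jacobian at $0$ is positive. Therefore $J_g(0)$ and $|Dg(0)|$ lie between positive constants depending only on $p$ and $K_0$. For $g=g^w$ this is \eqref{bilip}.

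Finally, $F(r)^q$ is comparable to $r^p$. By \eqref{hopf} and \eqref{bilip}, $|\Phi|^q\eta^{1-q}$ is thus comparable to $\eta(h)|h_w|^2r^p=\eta(h)W(Dh)$. This proves \eqref{norm}.
\end{proof}

\subsection{Comparison of two stationary maps}
\begin{proposition}[Uniqueness]\label{unique}
Two stationary maps of finite energy with the same boundary values are equal.
\end{proposition}
\begin{proof}
Call them $h$ and $\tilde h$. By symmetry it suffices to show that $\E_p(\tilde h)\geq\E_p(h)$, with equality only if $\tilde h=h$. This is clear if $h$ is conformal, so assume that its differential $\Phi$ is not identically zero.

Put $\tilde f=\tilde h^{-1}$, $\xi=\tilde f\circ h$ and $\nu=\mu_\xi$. By Proposition~\ref{qc}, $\xi$ is quasiconformal, and it fixes $\Sone$ pointwise. We have $|\nu|\leq|\mu_h|+|\mu_{\tilde f}\circ h|$, so \eqref{bilip} and a change of variables give $\nu\in L^p(dA_\eta)$.

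As $t\uparrow1$, the bounded functions $\Phi(tw)$ converge to $\Phi$ in $L^q(\eta^{1-q}dA)$. This follows from \eqref{norm} and dominated convergence, since the circular means of $|\Phi|^q$ increase with the radius. By H\"older's inequality, \eqref{RS} therefore holds for $\phi=\Phi$, with absolute convergence. It can be written
\begin{equation}\label{RS2}
 \int_\D|\Phi|(T-1)\area\geq0,\qquad T=\frac{\bigl|1-\nu\Phi/|\Phi|\bigr|^2}{1-|\nu|^2}.
\end{equation}

For $t>0$ put
\[
 P(t)=t\,W\bigl(\operatorname{diag}(1,1/t)\bigr)=\frac{|t-1|^p(t+1)^{2-p}}{4t}.
\]
By Lemma~\ref{density}(i), $\tau\mapsto W(\operatorname{diag}(1,\tau))$ is strictly convex, and hence so is its perspective $P$. Also $P(1/t)=P(t)$, and $P$ is strictly increasing on $[1,\infty)$. For $K=(1+r)/(1-r)$,
\[
 P(K)=\frac{r^p}{1-r^2},\qquad KP'(K)=\frac{F(r)}{1-r^2}.
\]

Write $K=K_h$ and $\tilde K=K_{\tilde f}\circ h$. At a point where $\Phi\neq0$, use the coordinate $\zeta=x+iy$ with $d\zeta^2=\Phi\,dw^2$. In this coordinate $h_x\perp h_y$, $|h_y|^2/J_h=1/K$ and $|\xi_y|^2/J_\xi=T$. For the unit vector $v=h_y/|h_y|$ it follows that
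\[
 \frac{|D\tilde f(h)v|^2}{J_{\tilde f}(h)}=KT,\qquad\text{so that}\qquad \tilde K^{-1}\leq KT\leq\tilde K .
\]
Consequently
\begin{equation}\label{tangent}
 P(\tilde K)\geq P(KT)\geq P(K)+KP'(K)(T-1).
\end{equation}
Return to the coordinate $w$, multiply by $\eta(h)J_h$ and integrate. Since $\eta(h)J_hKP'(K)=|\Phi|$ by \eqref{hopf}, inequality \eqref{RS2} gives
\[
 \E_p(\tilde h)-\E_p(h)\geq\int_\D|\Phi|(T-1)\area\geq0 .
\]

If the energies are equal, then \eqref{tangent} is an equality almost everywhere. This forces $T=1$ and $\tilde K=K$. Then $v$ is a direction of maximal stretch of $D\tilde f(h)$, so $\xi_x\perp\xi_y$. Together with $T=1$, this makes $\xi$ conformal. Hence $\xi$ is the identity and $\tilde h=h$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
The equivalence of (a) and (c) follows from the definition of $T^p$, because $1-|\mu|^2$ is bounded below for a quasiconformal map. The implications (d)$\Rightarrow$(c)$\Rightarrow$(b) are trivial, and (b)$\Rightarrow$(e) is Lemma~\ref{inverse}.

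Assume (e). Proposition~\ref{compact} gives a minimiser $h_p$ in $\A_\beta$. Every minimiser is stationary by Proposition~\ref{stationary}, so $h_p$ is the only one by Proposition~\ref{unique}. By Propositions~\ref{injective}, \ref{jacobian} and \ref{qc}, it is a quasiconformal diffeomorphism. In particular it lies in $\M_\beta\subset\A_\beta$ and is the only minimiser in $\M_\beta$.

Put $f_p=h_p^{-1}$. For every extension $g$ as in (b), Lemma~\ref{inverse} gives
\[
 \I_p(f_p)=\E_p(h_p)\leq\E_p(g^{-1})\leq\I_p(g),
\]
and equality throughout forces $g^{-1}=h_p$. This proves (d) and (i). Part (ii) follows from Propositions~\ref{jacobian}, \ref{second} and \ref{qc} and the inverse function theorem. Part (iii) is stationarity together with \eqref{norm}.

For (iv), a quasiconformal extension with $\mu\in L^1(dA_\eta)$ shows that $\E_p(h_p)\leq M$ for all $p\in(\pc,2)$, with $M$ fixed. Let $p_j\to p\in(\pc,2)$. Since $\E_2(h_{p_j})\leq2M$, Proposition~\ref{compact} gives a subsequence converging almost everywhere to a map $h$ with $|h|<1$ almost everywhere. By \eqref{holder} the convergence is locally uniform and $h(\D)\subset\D$. By \eqref{dirichlet} and Lemma~\ref{CL} it is uniform on $\overline\D$, and by Proposition~\ref{gradient} it holds in $C^1_{\loc}$.

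The functions $G$ and $S$ are jointly continuous in $(p,A)$. Hence the differentials $\Phi_{p_j}$ converge locally uniformly to that of $h$, and $h$ is stationary for the exponent $p$. Fatou's lemma gives $\E_p(h)\leq M$, so $h=h_p$ by Proposition~\ref{unique}. The whole sequence therefore converges. As $h_p$ is a homeomorphism of $\overline\D$ and a diffeomorphism of $\D$, the inverses $f_{p_j}$ converge to $f_p$ in the same sense.
\end{proof}

\end{document}
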